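# Global solutions and exponential relaxation for a quasilinear SPDE in a rough environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t v=\partial_x^2\varphi(v)+\partial_x(\chi(v)\xi)$ on the circle, where $\xi$ is a time-independent distribution. Funaki and Xie proved global solvability for $\chi=\varphi$ and $\xi\in C^{\alpha-2}$, $\alpha>13/9$, and exponential convergence under a smallness condition on $\xi$. We remove the smallness condition and the relation $\chi=\varphi$. We allow $\xi$ to be a constant plus the derivative of any bounded measurable function. For spatial white noise we identify $3/2$ as the critical growth exponent of $\chi$: below it solutions are global, and above it they can blow up in finite time.

## 1. Introduction

On $\mathbb T=\mathbb R/\mathbb Z$ consider
$$\partial_t v=\partial_x^2\varphi(v)+\partial_x(\chi(v)\xi).\tag{1}$$
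We write $\xi=\sigma+h'$, with $\sigma\in\mathbb R$ and $h$ periodic, and put $\eta(x)=\sigma x+h(x)$. The mass $m=\int v\,dx$ is conserved. With $v=m+u_x$, the integrated equation is
$$\partial_t u=\varphi'(m+u_x)u_{xx}+\chi(m+u_x)\xi.\tag{2}$$
For $\chi=\varphi$, equation (1) arises from zero-range particles in a Sinai-type environment [LPSX].

### 1.1. Known results

Local paracontrolled solutions were constructed by Funaki, Hoshino, Sethuraman and Xie [FHSX]; see also [FX, Lemma 1.4]. The setting is the following.

**(S)** $\varphi\in C^4(\mathbb R)$, $0<c_-\le\varphi'\le c_+$, $\chi\in C^3(\mathbb R)$, $\alpha\in(\frac43,\frac32)$, $u_0\in C^\alpha(\mathbb T)$, and $\xi$ is a limit of smooth functions in $C^{\alpha-2}$.

The noise carries its canonical enhancement (see Section 6). Spatial white noise satisfies (S) almost surely, for every such $\alpha$.

To my knowledge, the best global result is that of Funaki and Xie [FX, Theorems 1.1 and 1.2], which is the one used in the recent work [HLS]. It assumes $\chi=\varphi$ and $\alpha>13/9$, and gives global existence. If moreover
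$$\mu_\xi=(e^\sigma-1)\Big/\int_0^1e^{\eta(x)-\eta(0)}dx$$
is sufficiently small, then $v$ converges exponentially to a stationary solution, and $u$ minus a linear drift stays bounded. For white noise, $\sigma$ is Gaussian and the smallness condition fails with positive probability. General $\chi$ is left open in [FX, Remark 2.2].

Related results concern linear diffusion. Dalibard [D] proves convergence to stationary solutions for locally Lipschitz fluxes, which here means Lipschitz $\xi$. Issoglio and Russo [IR] prove well-posedness for drifts of regularity above $-1/2$, which excludes white noise. The global bounds of [CFW, ES] concern the semilinear generalized parabolic Anderson model.

### 1.2. New results

A vector field is *complete* if all its trajectories exist for all real times. We use two alternative hypotheses.

**(C)** The vector field $\chi/\varphi'$ is complete.

**(G)** $\chi'(r)=o(|r|^{\alpha-1})$ as $|r|\to\infty$.

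In the setting (S), condition (C) holds whenever $\chi$ has at most linear growth, and in particular for $\chi=\varphi$.

**Theorem 1.** *Assume* (S), *and either* (C) *or* (G). *Then the paracontrolled solution is global.*

*Under* (C), *or under* (G) *if $\chi$ has a zero, there is exactly one stationary solution $\bar v_m$ of each mass $m$. Moreover, there are $j_m\in\mathbb R$, $\bar u\in C^\alpha$ and $C,\lambda>0$ such that*
$$\|v(t)-\bar v_m\|_{C^{\alpha-1}}+\|u(t)-j_mt-\bar u\|_{C^\alpha}\le Ce^{-\lambda t},\qquad t\ge0 .$$
*For $\chi=\varphi$ one can take, whatever $\sigma$ and $u_0$ are,*
$$\lambda=4\pi^2c_-\,e^{-2\operatorname{osc}h}.\tag{3}$$

The rate (3) is exact for the heat equation.

Theorem 1 will follow from a result for much rougher noise. Let $I\subset\mathbb R$ be an open interval, let $\varphi,\chi\in C^3(I)$ with $\varphi'>0$, and assume (C) on $I$. Put
$$U=\varphi(I),\qquad b=\varphi^{-1},\qquad \psi=\chi\circ b.$$
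Then $\psi$ is complete on $U$. Let $F(s,r)$ be its flow: $F_s=\psi(F)$ and $F(0,r)=r$. Subscripts $t,x,r,s,z$ denote partial derivatives.

**Definition.** Let $h\in L^\infty(\mathbb T)$. A function $v:\mathbb T\to I$ *has a flux* if $\varphi(v)=F(-\eta,y)$ a.e. on $[0,1]$, for some $y:[0,1]\to U$ of class $H^1$ with $y(1)=F(\sigma,y(0))$. The flux is
$$J[v]=F_r(-\eta,y)\,y_x .$$
A *solution* on $[0,T]$ is a function $v\in C([0,T];L^1(\mathbb T))$, with values in a compact subset of $I$, such that:

- $v_t\in L^2((\delta,T)\times\mathbb T)$ for every $\delta>0$;
- for a.e. $t$, the function $v(t)$ has a flux and $v_t=\partial_xJ[v]$ in $\mathcal D'(\mathbb T)$.

For smooth $h$, the chain rule gives $J[v]=\partial_x\varphi(v)+\chi(v)\xi$. Hence classical solutions are solutions.

**Theorem 2.** *Assume* (C) *on $I$, and let $|\sigma|+\|h\|_\infty\le N$. Let $v_0$ be measurable, with values in a compact interval $K\subset I$ and with mass $m$. Below, $K'$, $C$ and $\lambda>0$ depend only on $\varphi,\chi,K,N$.*

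(a) *There is a unique global solution with initial value $v_0$. It takes values in a compact set $K'\subset I$. For any two solutions, $\|(v-\hat v)^+(t)\|_1$ is nonincreasing.*

(b) *There is exactly one stationary solution $\bar v_m$ of mass $m$. Its flux is a constant $j_m$.*

(c) *For all $t>0$,*
$$\|v(t)-\bar v_m\|_\infty+\|J[v(t)]-j_m\|_\infty\le C(1+t^{-1})e^{-\lambda t}\|v_0-\bar v_m\|_2 .$$
*If $h\in C^\gamma$ with $0<\gamma<1$, then $\bar v_m\in C^\gamma$, and the same bound holds for $\|v(t)-\bar v_m\|_{C^\gamma}$ with $C(1+\|h\|_{C^\gamma})$ in place of $C$.*

(d) *Suppose $(\sigma_n,h_n,v_{0,n})\to(\sigma,h,v_0)$ in $\mathbb R\times L^1\times L^1$, with $N$ and $K$ fixed. Then, for every $T$, $v_n\to v$ in $C([0,T];L^1)$ and $J[v_n]\rightharpoonup J[v]$ in $L^2((0,T)\times\mathbb T)$.*

(e) *If $I=\mathbb R$, $\chi=\varphi$ and $\varphi'\ge c_->0$, then* (c) *holds with the rate* (3).

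By (d), the solution is the limit of the classical solutions with mollified noise. Examples include $\varphi(v)=v$, $\chi(v)=v(1-v)$ on $(0,1)$, and $\varphi(v)=\chi(v)=v^p$ on $(0,\infty)$ for any $p>0$. Corollary 9 treats several noises.

The hypotheses are sharp in the following sense.

**Theorem 3.** (i) *Let $\varphi(r)=r$. Let $\chi\in C^3(\mathbb R)$ satisfy $\chi(0)=0$, $\chi>0$ on $(0,\infty)$, and $\chi(r)=r^p$ for $r\ge1$. Let $\xi=h'$, and suppose that either*

- *$p>3/2$ and $h$ is a Brownian bridge, so that $\xi$ is mean-zero white noise; or*
- *$p>\alpha$ and $h(x)=\operatorname{dist}(x,\mathbb Z)^\beta$, with $\alpha-1<\beta<\min(1,p-1)$.*

*Then (almost surely, in the first case) there is $m_c<\infty$ such that every paracontrolled solution with $v_0>0$ and $m>m_c$ blows up in finite time.*

(ii) *Let $\varphi,\chi\in C^3(I)$ with $\varphi'>0$, and suppose* (C) *fails. Then for every $N>0$ there is $m\in I$ with the following property. No compact subset of $I$ contains the values of all classical solutions with $v_0\equiv m$ and $\xi=h'$, where $h$ ranges over smooth functions with $\|h\|_\infty\le N$.*

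Thus (C) is equivalent to the uniform bound in Theorem 2(a). For white noise, Theorem 1 covers $\chi'(r)=O(|r|^{p-1})$ for every $p<3/2$, by taking $\alpha>p$. The borderline case $p=3/2$ is not decided here.

### 1.3. Method

The change of variables in the Definition is that of Doss and Sussmann [Do, Su], applied in space. Using stationary solutions in place of constants is a known idea for heterogeneous conservation laws [AP, D].

We show that the stationary solutions form a coordinate system, with bounds independent of the regularity of $h$. This extends the substitution $f=\varphi(v)/\theta$ of [FX] and answers the question in their Remark 2.2. In these coordinates the stationary current drops out of a quadratic entropy identity, so no smallness is needed. A short-time estimate and the maximum principle for the flux then give convergence in strong norms.

Critical masses and blow-up for superlinear drifts are known for smooth confining potentials [CHR]. We use none of the global results of [FX].

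## 2. Environments and uniqueness

We first isolate the properties of the noise that matter.

A set $\mathcal B$ of increasing $C^3$ diffeomorphisms of $U$ is *bounded* if the following holds for every compact $K_0\subset U$. The maps $\Theta^{\pm1}$, $\Theta\in\mathcal B$, send $K_0$ into one compact subset of $U$, and their first three derivatives are uniformly bounded on $K_0$. Their first derivatives are then also uniformly positive on $K_0$. By Arzelà–Ascoli, pointwise convergence within $\mathcal B$ implies $C^2_{\rm loc}$ convergence of the maps and of their inverses.

An *environment* in $\mathcal B$ is a pair $(\Phi,H)$, where $\Phi:[0,1]\times U\to U$ is measurable and $\Phi(x,\cdot),H\in\mathcal B$. We define fluxes and solutions as before, now by
$$w:=\varphi(v)=\Phi(x,y),\qquad y(1)=H(y(0)),\qquad J[v]=\Phi_r(x,y)\,y_x.\tag{4}$$
With $k=1/\Phi_r$, the last relation reads $y_x=J\,k(x,y)$. Theorem 2 concerns the case
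$$\Phi(x,r)=F(-\eta(x),r),\qquad H=F(\sigma,\cdot),\qquad \mathcal B=\{F(s,\cdot):|s|\le N\}.\tag{5}$$

An environment is *smooth* if
$$\Phi_x=-P(x,\Phi),\qquad \Phi(1,H(r))=\Phi(0,r),$$
where $P(x,r)=\sum_i\psi_i(r)\xi^i(x)$ is a finite sum with $\psi_i\in C^3(U)$ and $\xi^i\in C^\infty(\mathbb T)$. The boundary condition in (4) then says that $w$ is periodic, and the equation is
$$\partial_tb(w)=J_x,\qquad J=w_x+P(x,w).\tag{6}$$
The environment (5) is smooth when $h$ is smooth.

**Lemma 4.** *In any environment, $\|(v-\hat v)^+(t)\|_1$ is nonincreasing for any two solutions. There is at most one stationary solution of a given mass.*

*Proof.* Put $d=y-\hat y$. It has the same sign as $v-\hat v$. Since $H$ is increasing,
$$\operatorname{sgn}d(0)=\operatorname{sgn}d(1).\tag{7}$$
For a.e. $t$, the fluxes $J,\hat J$ belong to $H^1(\mathbb T)$. Fix such a $t$ and let $S_\varepsilon(r)=\min(1,r^+/\varepsilon)$. Then
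$$\int S_\varepsilon(d)(v-\hat v)_t=(J-\hat J)(0)\,\big[S_\varepsilon(d)\big]_0^1-\frac1\varepsilon\int_{\{0<d<\varepsilon\}}d_x(J-\hat J).$$
The boundary term tends to $0$ as $\varepsilon\to0$, by (7). Also
$$J-\hat J=\Phi_r(x,y)d_x+\big(\Phi_r(x,y)-\Phi_r(x,\hat y)\big)\hat y_x .$$
So the last term, with its sign, is at most $C\int_{\{0<d<\varepsilon\}}|d_x||\hat y_x|$, which tends to $0$. Hence $\frac d{dt}\|(v-\hat v)^+\|_1\le0$ for a.e. $t>0$. Continuity at $t=0$ gives the first claim.

Now let $v,\hat v$ be stationary, of equal mass, with constant fluxes $j\ge\hat j$. Then $d(x_0)=0$ for some $x_0$, and
$$d_x=g(x)d+(j-\hat j)k(x,y)$$
with $g$ bounded. If $j>\hat j$, then $d<0$ on $[0,x_0)$ and $d>0$ on $(x_0,1]$, contradicting (7). So $j=\hat j$, and then $d\equiv0$. ∎

## 3. Stationary solutions as coordinates

**Lemma 5.** *Let $(\Phi,H)$ be a smooth environment in $\mathcal B$. There are $W\in C^2(\mathbb T\times U)$ and $j\in C^2(U)$ such that*
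$$W_x+P(x,W)=j(z),\qquad W(0,z)=\Phi(0,z).\tag{8}$$
*For each $z$, this periodic solution and the constant $j(z)$ are unique. The value $W(x,z)$ lies between $\Phi(x,z)$ and $\Phi(x,H(z))$. For $z$ in a compact interval $K_0\subset U$,*
$$C^{-1}\le W_z\le C,\qquad |W_{zz}|+|j|+|j'|\le C,\tag{9}$$
*where $C$ depends only on $\mathcal B$ and $K_0$.*

*Proof.* With $W=\Phi(x,Y)$, the periodic problem (8) becomes
$$Y_x=j\,k(x,Y),\qquad Y(0)=z,\qquad Y(1)=H(z).\tag{10}$$
Every solution is monotone in $x$, so it stays between $z$ and $H(z)$.

Choose a compact interval $K_1\subset U$, depending only on $\mathcal B$ and $K_0$, whose interior contains $K_0\cup H(K_0)$. Using a cutoff in $r$, modify $k$ outside $K_1$ so that
$$C^{-1}\le k\le C,\qquad |k_r|+|k_{rr}|\le C\qquad\text{on }[0,1]\times\mathbb R .$$
By monotonicity, this does not change problem (10) for $z$ near $K_0$.

Let $R(x,z,j)$ solve $R_x=jk(x,R)$ with $R(0)=z$. Then
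$$R_z=\exp\Big(j\int_0^xk_r(x',R)\,dx'\Big),\qquad \partial_jR=R_z\int_0^x\frac{k(x',R)}{R_z}\,dx'.$$
So $j\mapsto R(1,z,j)$ is strictly increasing. It maps onto $\mathbb R$, because $R(1,z,j)-z=j\int_0^1k$. Hence there is a unique $j(z)$ with $R(1,z,j(z))=H(z)$, and $|j(z)|\le C$.

For $|j|\le C$, Gronwall's lemma bounds the derivatives of $R$ in $(z,j)$ up to order two. In the same range, $R_z\ge C^{-1}$ and $\partial_jR(1,z,j)\ge C^{-1}$. By the implicit function theorem, $j(z)$ and $Y(x,z)=R(x,z,j(z))$ are $C^2$ in $z$, with derivatives bounded by $C$.

It remains to bound $Y_z$ from below. The function
$$\frac{Y_z}{R_z}=1+j'(z)\int_0^x\frac{k}{R_z}\,dx'$$
is monotone in $x$. It equals $1$ at $x=0$, and it equals $H'(z)/R_z\ge C^{-1}$ at $x=1$. Thus $Y_z\ge C^{-1}$, and (9) follows. Joint $C^2$ regularity of $W$ follows from the differential equation (8). ∎

In particular, each $W(x,\cdot)$ is an increasing diffeomorphism of $U$.

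## 4. Estimates for classical solutions

**Proposition 6.** *Let $(\Phi,H)$ be a smooth environment in $\mathcal B$, and let $v_0$ be smooth with values in $K$. Then* (6) *has a global classical solution $v$. It also has a stationary solution $\bar v$ of the same mass, with flux $\bar j$. Both take values in a compact set $K'\subset I$, and*
$$\|J(t)-\bar j\|_\infty\le C(1+t^{-1})e^{-\lambda t}\|v_0-\bar v\|_2,\tag{11}$$
$$|\bar j|+\int_0^\infty\|J-\bar j\|_2^2\,dt\le C,\qquad \int_\delta^\infty\|v_t\|_2^2\,dt\le C_\delta\quad(\delta>0).\tag{12}$$
*Here $K'$, $C$, $C_\delta$ and $\lambda>0$ depend only on $\varphi,\mathcal B,K$ (and $\delta$).*

*Proof.* **Step 1: barriers and existence.** By Lemma 5, there are $z_-<z_+$, depending only on $\varphi,\mathcal B,K$, such that
$$W(x,z_-)\le\min\varphi(K),\qquad \max\varphi(K)\le W(x,z_+).$$
These two stationary solutions take values in a fixed compact interval of $U$.

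Modify the coefficients outside a neighbourhood of that interval, so that they are defined on $\mathbb R$, $\varphi'$ is positive and constant near infinity, and the $\psi_i$ have compact support. The modified equation is uniformly parabolic and has a global classical solution [LSU, Ch. V, Theorems 6.1 and 8.1]. By the comparison principle,
$$W(x,z_-)\le w(t,x)\le W(x,z_+).$$
So $w$ solves the original equation. Interior Schauder estimates show that $w_{xxx}$ and $w_{xt}$ are continuous for $t>0$.

Put $a=\varphi'(v)$. Then $w_t=aJ_x$, and therefore
$$J_t=(aJ_x)_x+aP_r(x,w)J_x .$$
This equation has no zeroth-order term. By the maximum principle,
$$t\mapsto\|J(t)-c\|_\infty\ \text{ is nonincreasing, for every }c\in\mathbb R.\tag{13}$$

**Step 2: entropy decay.** Define $f(t,x)\in[z_-,z_+]$ by $w=W(x,f)$. Put
$$A(x,z)=W_z,\qquad \rho(x,z)=b'(W)W_z.$$
On $\mathbb T\times[z_-,z_+]$, both functions lie between $C^{-1}$ and $C$, and $|A_z|\le C$. By (8),
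$$J=A(x,f)f_x+j(f),\qquad \rho(x,f)f_t=J_x.\tag{14}$$

By the intermediate value theorem, there is $\bar z\in[z_-,z_+]$ such that $\bar v=b(W(\cdot,\bar z))$ has the same mass as $v_0$. Put $\bar j=j(\bar z)$. Conservation of mass reads
$$\int_{\mathbb T}\int_{\bar z}^{f}\rho(x,z)\,dz\,dx=0.\tag{15}$$
Define
$$E(t)=\int_{\mathbb T}\int_{\bar z}^{f}(z-\bar z)\rho(x,z)\,dz\,dx .$$
This is comparable to $\|f-\bar z\|_2^2$, hence to $\|v-\bar v\|_2^2$. Since $\int_{\mathbb T}j(f)f_x=0$, equation (14) gives
$$E'=\int(f-\bar z)J_x=-\int A(x,f)f_x^2.\tag{16}$$

Let $\langle f\rangle=\int f\,dx$. By (15), we may replace the factor $z-\bar z$ in $E$ by $z-\langle f\rangle$. Using Wirtinger's inequality,
$$E=\int\!\!\int_{\langle f\rangle}^{f}(z-\langle f\rangle)\rho-\int\!\!\int_{\langle f\rangle}^{\bar z}(z-\langle f\rangle)\rho\le\frac{\sup\rho}2\|f-\langle f\rangle\|_2^2\le\frac{\sup\rho}{8\pi^2}\|f_x\|_2^2.$$
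Consequently
$$E(t)\le e^{-2\lambda t}E(0)\qquad\text{whenever }\ 0<\lambda\le4\pi^2\,\frac{\inf A}{\sup\rho}.\tag{17}$$

**Step 3: an energy inequality for the flux.** Put
$$Q=J-\bar j,\qquad G(t)=\int\frac{Q^2}{A(x,f)}\,dx.$$
By (15), $f-\bar z$ vanishes somewhere, so $\|f-\bar z\|_\infty\le\|f_x\|_2$. Hence (14) gives $G\le C\|f_x\|_2^2$, and (16) gives
$$\int_s^\infty G\,dt\le CE(s).\tag{18}$$

Differentiating (14) in time, we get $Q_t=Af_{xt}+(A_zf_x+j'(f))f_t$, where $f_t=Q_x/\rho$. Therefore
$$G'=-2\int\frac{Q_x^2}\rho+\int\left(\frac{2Q\,(A_zf_x+j'(f))}A-\frac{A_zQ^2}{A^2}\right)\frac{Q_x}\rho .$$
No $x$-derivative of $A$ or $\rho$ occurs here. Since $|f_x|\le C(1+|Q|)$, the last integral is at most $C\int(|Q|+Q^2)|Q_x|$. We now use Young's inequality together with
$$\|Q\|_4^4\le\|Q\|_2^2\|Q\|_\infty^2,\qquad \|Q\|_\infty^2\le\|Q\|_2^2+2\|Q\|_2\|Q_x\|_2.\tag{19}$$
This gives constants $\kappa,C_1>0$ such that
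$$G'+\kappa\|Q_x\|_2^2\le C_1(G+G^3).\tag{20}$$

**Step 4: smoothing.** We claim that
$$\|Q(s+\tau)\|_\infty\le C\tau^{-1}E(s)^{1/2}\qquad(s\ge0,\ 0<\tau\le1).\tag{21}$$
We may assume $E(s)>0$. By (18), there is $t_0\in(s,s+\tau/2)$ with
$$G(t_0)\le M:=C_2E(s)/\tau.$$
Since $E\le C$, we have $M\le C/\tau$. So there is a constant $\varepsilon\in(0,\frac12]$ such that $\ell=\varepsilon\tau^2$ satisfies $C_1\ell(2+8M^2)\le\frac12$.

For $t\in[t_0,t_0+\ell]$, as long as $G\le2M$, inequality (20) gives
$$G(t)+\kappa\int_{t_0}^t\|Q_x\|_2^2\le M+C_1\ell(2M+8M^3)\le\tfrac32M.$$
By continuity this holds on the whole interval. Thus there is $t_1\in[t_0,t_0+\ell]$ with
$$\|Q(t_1)\|_2^2\le CM,\qquad \|Q_x(t_1)\|_2^2\le CM/\tau^2.$$
By (19), $\|Q(t_1)\|_\infty^2\le CM/\tau\le CE(s)/\tau^2$. Since $t_1\le s+\tau$, the monotonicity (13) proves (21).

Taking $\tau=\min(t,1)$ and $s=t-\tau$ in (21), and using (17), we obtain (11). The first bound in (12) follows from (9) and (18). For the second, integrate (20) over $(\delta,\infty)$, and use (11) and $v_t=Q_x$. ∎

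The next estimate controls the initial layer.

**Lemma 7.** *In Proposition 6, let $K_2\subset U$ be a compact interval, depending only on $\varphi,\mathcal B,K$, that contains the values of $y$. Let $y_*\in C^1([0,1];K_2)$, and let $\zeta\in C_c^1(0,1)$ with $0\le\zeta\le1$. Then for $t\le1$,*
$$\|y(t)-y_*\|_2^2\le C\|y(0)-y_*\|_2^2+C\|1-\zeta\|_1+C_*\sqrt t .$$
*The constants depend only on $\varphi,\mathcal B,K$, except that $C_*$ also depends on $y_*$ and $\zeta$.*

*Proof.* The quantity
$$\mathcal E(t)=\int_0^1\zeta\int_{y_*}^{y}(r-y_*)\,\partial_r\big[b(\Phi(x,r))\big]\,dr\,dx$$
is comparable to $\int\zeta(y-y_*)^2$. Since $y_xJ\ge0$,
$$\mathcal E'=\int\zeta(y-y_*)J_x\le\int\big(\zeta y_*'-\zeta'(y-y_*)\big)J\le C_*\|J\|_2 .$$
Integrate in time and use (12). ∎

## 5. Rough environments

**Proposition 8.** *Let $(\Phi^n,H^n)$ be smooth environments in $\mathcal B$, and let $(\Phi,H)$ be an environment in $\mathcal B$. Assume that $H^n\to H$ pointwise, and that $\Phi^n(x,\cdot)\to\Phi(x,\cdot)$ pointwise for a.e. $x$. Let $v_0$ be measurable with values in $K$.*

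*Then statements* (a) *and* (b) *of Theorem 2 hold in the environment $(\Phi,H)$, and so does* (12). *If $\bar y$ corresponds to $\bar v_m$ through* (4), *then for $t>0$,*
$$\|y(t)-\bar y\|_{W^{1,\infty}}+\|J[v(t)]-j_m\|_\infty\le C(1+t^{-1})e^{-\lambda t}\|v_0-\bar v_m\|_2.\tag{22}$$
*The constants depend only on $\varphi,\mathcal B,K$. If $v_{0,n}$ are smooth, take values in $K$, and converge to $v_0$ in $L^1$, then the classical solutions $v_n$ converge as in Theorem* 2(d).

*Proof.* Such data $v_{0,n}$ exist, by mollification. Apply Proposition 6 to them.

The stationary functions $\bar y_n$ are uniformly Lipschitz, and their fluxes $\bar j_n$ are bounded. Along a subsequence, $\bar y_n\to\bar y$ uniformly and $\bar j_n\to j_m$. The limit satisfies
$$\bar y_x=j_mk(x,\bar y),\qquad \bar y(1)=H(\bar y(0)).$$
So $\bar v_m=b(\Phi(\cdot,\bar y))$ is stationary. By dominated convergence $\bar v_n\to\bar v_m$ in $L^2$, so $\bar v_m$ has mass $m$. It is unique by Lemma 4.

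By (11) and (12), for $0<\delta<T$ the functions $y_n$ are bounded in
$$L^\infty(\delta,T;W^{1,\infty})\cap H^1(\delta,T;L^2).$$
They are therefore equicontinuous on $[\delta,T]\times[0,1]$. Along a further subsequence, $y_n\to y$ locally uniformly on $(0,\infty)\times[0,1]$, and $y(t,1)=H(y(t,0))$.

Put $v=b(\Phi(\cdot,y))$. Then $v_n\to v$ in $C([\delta,T];L^1)$, and $\partial_tv_n\rightharpoonup\partial_tv$ in $L^2((\delta,T)\times\mathbb T)$. For each $t>0$, we have $\Phi^n_r(x,y_n)\to\Phi_r(x,y)$ boundedly a.e., and $\partial_xy_n\to y_x$ weakly-$*$ in $L^\infty$. Hence $J_n(t)\to J[v(t)]$ weakly-$*$ in $L^\infty$. By (12), $J_n\rightharpoonup J[v]$ also in $L^2((0,T)\times\mathbb T)$. The equation and the bounds (11) and (12) pass to the limit.

Next we treat $t=0$. Let $y_0$ be defined by $\varphi(v_0)=\Phi(x,y_0)$. Then $y_n(0)\to y_0$ in $L^2$. In Lemma 7, choose $y_*$ close to $y_0$ in $L^2$ and $\zeta$ close to $1$ in $L^1$. This gives
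$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{t\le\delta}\|y_n(t)-y_0\|_2=0.$$
So $v$ is a solution with initial value $v_0$, and $v_n\to v$ in $C([0,T];L^1)$. By Lemma 4 the solution is unique, so the whole sequence converges.

Finally, by (4),
$$|(y-\bar y)_x|\le C|J[v]-j_m|+C|y-\bar y| .$$
The function $y(t)-\bar y$ vanishes somewhere, because the masses agree. Gronwall's lemma and (11) give (22). ∎

**Proof of Theorem 2.** Apply Proposition 8 to the environment (5), approximating $h$ by mollification. This gives (a), (b) and the first part of (c).

For the Hölder bound, put $B(s,r)=b(F(-s,r))$. Then $\bar v_m=B(\eta,\bar y)$ with $\bar y$ Lipschitz, and
$$v-\bar v_m=(y-\bar y)\int_0^1B_r\big(\eta,\bar y+\tau(y-\bar y)\big)\,d\tau.$$
Since $\|y-\bar y\|_\infty\le C$, it follows that
$$\|v-\bar v_m\|_{C^\gamma}\le C(1+\|h\|_{C^\gamma})\|y-\bar y\|_{W^{1,\infty}}.$$
The values at $x=0$ and $x=1$ agree, by the boundary condition. So this is an estimate on $\mathbb T$, and (c) follows.

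For smooth sequences, (d) follows from Proposition 8, by passing to subsequences along which $h_n\to h$ a.e. Smooth triples are dense in the set of data with given $N$ and $K$. Also, the weak topology is metrizable on bounded subsets of $L^2$. A diagonal argument therefore gives (d) in general.

For (e), we have $\psi(r)=r$. When $h$ is smooth, the periodic function
$$\theta(x)=\int_0^1e^{\sigma s+h(x+s)-h(x)}\,ds$$
satisfies $\theta'+\xi\theta=e^\sigma-1$ and $\max\theta/\min\theta\le e^{2\operatorname{osc}h}$. By uniqueness in Lemma 5, $W(x,z)$ is a fixed positive multiple of $z\theta(x)$. Since $\rho\le A/c_-$,
$$\inf A/\sup\rho\ge c_-e^{-2\operatorname{osc}h}.$$
So (17) holds with the rate (3). Mollification does not increase $\operatorname{osc}h$, so this rate survives in the limit. ∎

The same proposition covers several noncommuting noises.

**Corollary 9.** *Let $\varphi$ be an increasing $C^3$ diffeomorphism of $\mathbb R$, and let $\psi_i=\chi_i\circ\varphi^{-1}\in C_b^\infty$ for $1\le i\le d$. Let $\boldsymbol\eta$ be a geometric $p$-rough path in $\mathbb R^d$ on $[0,1]$, for any $p\ge1$. Let $\Phi$ be the flow of $dw=-\sum_i\psi_i(w)\,d\boldsymbol\eta^i$, and put $H=\Phi(1,\cdot)^{-1}$. Interpret*
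$$\partial_tv=\partial_x^2\varphi(v)+\partial_x\sum_i\chi_i(v)\dot{\boldsymbol\eta}^i$$
*through* (4). *Then* (a), (b) *and the $L^\infty$ estimate in* (c) *of Theorem 2 hold, with constants depending on the coefficients, $K$ and $\boldsymbol\eta$.*

*Proof.* By definition, $\boldsymbol\eta$ is a $p$-variation limit of lifts of smooth paths. Since $C_c^\infty(0,1)$ is dense in $L^1$, these paths may be taken with derivatives in $C_c^\infty(0,1)$. They then define smooth environments.

For $C_b^\infty$ vector fields, the flow depends continuously on the rough path. Its displacement, and the derivatives of the flow and of its inverse, are bounded in terms of the rough path norm [FV, §§10.3 and 11.2]. So Proposition 8 applies. ∎

## 6. Paracontrolled solutions: proof of Theorem 1

The enhanced noise of [FHSX] is $(\xi,\Pi(X',\xi))$, where $X=(-\Delta)^{-1}(\xi-\sigma)$ and $\Pi$ is the resonant product. For smooth $h$ of mean zero,
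$$\Pi(X',\xi)=-\tfrac12\partial_x\Pi(h,h)-\sigma\Pi(h,1).$$
The right side is continuous from $(\sigma,h)\in\mathbb R\times C^{\alpha-1}$ to $C^{2\alpha-3}$. It defines the canonical enhancement.

Fix smooth $\xi_n\to\xi$ in $C^{\alpha-2}$. Their enhancements converge, and $h_n\to h$ in $C^{\alpha-1}$ when the primitives have mean zero. We use two facts from the local theory. Both hold for all $\alpha\in(\frac43,\frac32)$.

**(P1)** For fixed $u_0\in C^\alpha$ there is $T>0$ with the following property. The paracontrolled solution $u$ exists uniquely on $[0,T]$, and there it is the limit in $C^\alpha$, uniformly in time, of the classical solutions $u_n$ with noise $\xi_n$ and the same initial value. See [FHSX, Theorems 1.1 and 3.1] and [FX, Lemma 1.4].

**(P2)** The maximal solution on $[0,T_*)$ has the flow property. If $T_*<\infty$, then $\|u(t)\|_{C^\alpha}\to\infty$ as $t\uparrow T_*$. See [FX, Lemma 2.5 and Remark 2.4].

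We do not need continuity in the initial value, which is the source of the restriction $\alpha>13/9$ in [FX].

**Lemma 10.** *Let $\tilde\chi\in C^3(\mathbb R)$ satisfy* (C) *and equal $\chi$ on $[-M-1,M+1]$. Let $\tilde v$ be the solution from Theorem 2 with coefficient $\tilde\chi$ and initial value $v_0=m+u_0'$. Put $\tilde u(t)=u_0+\int_0^tJ[\tilde v]\,ds$.*

(i) *If $T<T_*$ and one of $|v|,|\tilde v|$ is bounded by $M$ on $[0,T]$, then $(u,v)=(\tilde u,\tilde v)$ on $[0,T]$.*

(ii) *If $T<\infty$ and $|\tilde v|\le M$ on $[0,T]$, then $T_*>T$.*

*Proof.* (i) By continuity in $L^1$, there is a largest $t_1\le T$ such that the two pairs agree on $[0,t_1]$. Then $|v(t_1)|\le M$.

Suppose $t_1<T$, and apply (P1) with initial value $u(t_1)$. On a short time interval, and for large $n$, the functions $v_n=m+\partial_xu_n$ are bounded by $M+1$. So they solve the equation with $\tilde\chi$. By Theorem 2(d), $v_n\to\tilde v$ and $\partial_tu_n=J[v_n]\rightharpoonup J[\tilde v]$. Thus the pairs agree beyond $t_1$, a contradiction.

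(ii) We have $\partial_x\tilde u=\tilde v-m$. By Theorem 2(c) and (12), $\tilde u$ is bounded in $C^\alpha$ on compact subsets of $(0,\infty)$. If $T_*\le T$, then $u=\tilde u$ on $[0,T_*)$ by (i). This contradicts (P2). ∎

Under (G) we need an additional bound. Put $\gamma=\alpha-1$.

**Lemma 11.** *Assume* (G), *and let $L\ge1$. Let the noise be smooth, with $|\eta(x)-\eta(x')|\le L|x-x'|^\gamma$ for $|x-x'|\le1$. Let $v\in C^1(\mathbb T)$ satisfy*
$$|\partial_x\varphi(v)+\chi(v)\xi|\le L,\qquad \Big|\int_Sv\,dx\Big|\le L\ \text{ for every interval }S\text{ of length at most }1 .$$
*Then $\|v\|_\infty$ is bounded in terms of $L,\varphi,\chi,\gamma$ only.*

*Proof.* Let $w=\varphi(v)$ and $M=\max|w|=|w(x_0)|$. We may assume $M\ge8L+4|\varphi(0)|$. By (G),
$$\Lambda=\Lambda(M):=1+\max_{|r|\le M}\big(|\psi'(r)|+|\psi(r)|/M\big)=o(M^\gamma)\qquad(M\to\infty).$$
Modify $\psi$ outside $[-M,M]$ so that $|\psi'|\le\Lambda$ and $|\psi|\le\Lambda M$ on $\mathbb R$. Let $F$ be its flow.

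Put $\ell=(8L\Lambda)^{-1/\gamma}\le1$ and $S=[x_0,x_0+\ell]$. On $S$, the function $s(x)=\eta(x)-\eta(x_0)$ satisfies $|s|\le1/(8\Lambda)$. Hence $y=F(s,w)$ satisfies $y(x_0)=w(x_0)$ and
$$|y-w|\le M/8,\qquad |y_x|=F_r(s,w)\,|w_x+\psi(w)\xi|\le e^{1/8}L\le M/4 .$$
So $|w-w(x_0)|\le M/2$ on $S$. Therefore $v$ has constant sign on $S$, and $|v|\ge M/(4c_+)$ there. It follows that
$$M\,(8L\Lambda(M))^{-1/\gamma}\le4c_+L .$$
The left side tends to infinity with $M$. So $M$ is bounded. ∎

**Proof of Theorem 1.** Under (C), take $\tilde\chi=\chi$. Theorem 2(a) and Lemma 10 give $T_*=\infty$ and $(u,v)=(\tilde u,\tilde v)$.

Now assume (G). By (P1), there are $t_0>0$ and $M_0$ such that $|v_n|\le M_0$ on $[0,t_0]$ for large $n$. Apply Theorem 2(c) with a compactly supported coefficient equal to $\chi$ on $[-M_0,M_0]$. This gives $\|J_n(t_0)\|_\infty\le L_0$, with $L_0$ independent of $n$.

By (13), any classical continuation of $v_n$ satisfies $|J_n|\le L_0$ for $t\ge t_0$. Since $\partial_tv_n=\partial_xJ_n$,
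$$\Big|\int_Sv_n(t)\,dx\Big|\le M_0+2L_0t\tag{23}$$
for every interval $S$ of length at most $1$. Given $T$, Lemma 11 therefore provides $M\ge M_0$, independent of $n$, which bounds every such continuation up to time $T$.

Choose $\tilde\chi\in C_c^3$ equal to $\chi$ on $[-M-1,M+1]$. Continue $v_n$ globally with the coefficient $\tilde\chi$. As long as $|v_n|\le M+1$, it solves the original equation. By continuity, $|v_n|\le M$ on all of $[0,T]$. Theorem 2(d) gives $|\tilde v|\le M$ on $[0,T]$, and Lemma 10 gives $T_*>T$. Thus $T_*=\infty$.

Suppose in addition that $\chi(r_0)=0$. Then the constant $r_0$ is a solution. By $L^1$ contraction (Lemma 4, after a cutoff of $\chi$), the right side of (23) can be replaced by $|r_0|+\|v_0-r_0\|_1$. So $M$ and $\tilde\chi$ can be chosen independently of $T$.

In both cases where convergence is claimed, we therefore have $(u,v)=(\tilde u,\tilde v)$ for all times, with a single $\tilde\chi$. Theorem 2(c) gives the convergence of $v$. Put
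$$\bar u=u_0+\int_0^\infty(J[v]-j_m)\,dt.$$
Then
$$u(t)-j_mt-\bar u=-\int_t^\infty(J[v]-j_m)\,ds,$$
and the $x$-derivative of this function is $v(t)-\bar v_m$. This proves the stated estimate for $t\ge1$. For $t\le1$ it holds because $u$ is locally bounded in $C^\alpha$.

Lemma 10, applied with initial value $\bar v_m$, shows that $\bar v_m$ is stationary in the paracontrolled sense. Any two stationary paracontrolled solutions are bounded, so by Lemma 10 they are stationary for a common $\tilde\chi$. If their masses agree, they coincide by Theorem 2(b). Finally, (3) follows from Theorem 2(e). ∎

## 7. Sharpness: proof of Theorem 3

**Proof of (i).** Subtract a constant so that $\min h=h(x_0)=0$. Let $d(x)$ be the distance from $x$ to $x_0$ on $\mathbb T$. In both cases there are $c,C>0$ and exponents $\beta_\pm$ such that
$$c\,d^{\beta_+}\le h\le C\,d^{\beta_-},\qquad 0<\beta_-\le\beta_+<p-1,\qquad 2\beta_+\le1+\beta_- .\tag{24}$$
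In the second case, take $\beta_\pm=\beta$.

In the first case, take $\beta_-<\frac12<\beta_+$ close to $\frac12$. The upper bound is Hölder continuity. By Vervaat's theorem [V], $h(x_0+\cdot)$ is a normalized Brownian excursion, that is, a three-dimensional Bessel bridge [RY, Ch. XII]. This bridge is reversible, and it has the law of $(1-x)Z(x/(1-x))$, where $Z$ is a three-dimensional Bessel process started at $0$. By the Dvoretzky–Erdős test [DE] and time inversion, $Z(x)/x^{\beta_+}\to\infty$ almost surely as $x\downarrow0$. This gives the lower bound.

The function $\Psi(r)=-\int_r^\infty ds/\chi(s)$ is an increasing bijection from $(0,\infty)$ to $(-\infty,0)$. It satisfies $\Psi^{-1}(-s)\le C(1+s^{-1/(p-1)})$. By (24),
$$m_c:=\int_{\mathbb T}\Psi^{-1}(-h)\,dx<\infty .$$
Let $m>m_c$. By dominated convergence, there is $\varepsilon\in(0,\frac12)$ with
$$\int_{\mathbb T}\Psi^{-1}\big(-(1-\varepsilon)h\big)\,dx<m.\tag{25}$$

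Suppose that $T_*=\infty$. On each interval $[0,T]$, the solution $v$ is bounded by some $M$. By Lemma 10, it is the solution from Theorem 2 for a coefficient $\tilde\chi$ equal to $\chi$ on $[-M-1,M+1]$. We choose $\tilde\chi$ bounded, and positive on $(0,\infty)$.

Let $\tilde\Psi$ be the primitive of $1/\tilde\chi$ on $(0,\infty)$ that equals $\Psi$ on $(0,M+1]$. For $r>0$, the flow of $\tilde\chi$ satisfies
$$\tilde\Psi(F(s,r))=\tilde\Psi(r)+s,\qquad F_r(s,r)=\tilde\chi(F(s,r))/\tilde\chi(r).$$
So, for functions with values in a compact subset of $(0,M]$, the definition of the flux becomes
$$J[v]=\chi(v)\,q_x,\qquad q:=\Psi(v)+h\in H^1(\mathbb T).$$
In particular, for large $s$, the function $\Psi^{-1}(-s-h)$ is stationary and lies below $v_0$. By Theorem 2(a), $v\ge r_1$ for some $r_1>0$ independent of $T$.

Consider the free energy
$$\mathcal F(t)=\int_{\mathbb T}\Big(\int_{r_1}^v\Psi(r)\,dr+hv\Big)dx .$$
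It satisfies $\mathcal F\ge m\Psi(r_1)$. For a.e. $t>0$,
$$\mathcal F'=\int qJ_x=-D,\qquad D:=\int\chi(v)q_x^2\,dx .$$
We show that $D$ is bounded away from zero.

For $r\ge r_1$ we have $1/\chi(r)\le C|\Psi(r)|$. On the set $\{q>0\}$ we have $|\Psi(v)|<h$, and hence $1/\chi(v)\le Cd^{\beta_-}$. Also $q(x_0)=\Psi(v(x_0))<0$. Integrate $\partial_x(q^+)$ along the shorter arc from $x_0$ to $x$. The Cauchy–Schwarz inequality and (24) give
$$q^+(x)\le C\sqrt D\;d(x)^{(1+\beta_-)/2}\le C_3\sqrt D\;h(x),$$
with $C_3$ independent of $t$ and $T$.

If $C_3\sqrt D\le\varepsilon$, then $\Psi(v)=q-h\le-(1-\varepsilon)h$. By (25), this forces $\int v<m$, which is false. Hence $\mathcal F'\le-(\varepsilon/C_3)^2$ for a.e. $t>0$. This contradicts the lower bound on $\mathcal F$. So $T_*<\infty$. ∎

**Proof of (ii).** Some trajectory of $\pm\chi/\varphi'$ tends monotonically to an endpoint of $I$ in finite time. We treat the sign $+$ and the upper endpoint. The other cases follow by replacing $h$ by $-h$ or by reversing the inequalities. After decreasing $N$ if necessary, write this trajectory as $\Gamma:[0,N)\to I$, with $\Gamma(s)\uparrow\sup I$ as $s\uparrow N$.

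Fix $m\in I$ with $m>\Gamma(0)$. Choose smooth $h_n$ such that $0\le h_n\le N$, $h_n(0)=0$, and $h_n=N$ outside an interval of length $1/n$.

Suppose that all the corresponding solutions stay in a compact interval $K'\subset I$. Cut off $\chi$ outside a neighbourhood of $K'$. The solutions are then global, and by Theorem 2 they converge to stationary solutions $\bar v_n$ of mass $m$ with values in $K'$.

Each $\bar y_n$ is monotone, because its flux is constant. It is periodic, because $\sigma=0$. So it is constant. Consequently, as $h_n$ decreases from $N$ to $0$, the function $\bar v_n$ follows a trajectory of $\chi/\varphi'$ for time $N$ without leaving $K'$. Such a trajectory must start below $\Gamma(0)$.

Thus $\bar v_n<\Gamma(0)$ on $\{h_n=N\}$, and $m\le\Gamma(0)+O(1/n)$. This contradicts the choice of $m$. ∎
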